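# Gradient flows of convex functions in Banach spaces: non-uniqueness and non-existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Hilbert space, a lower semicontinuous convex functional has exactly one gradient flow from each point of its domain. We show that both uniqueness and existence fail in uniformly convex Banach spaces. Uniqueness holds for all convex functionals if and only if the space is a Hilbert space or a strictly convex plane. On every infinite-dimensional $L^p$ with $1<p<\infty$, $p\ne2$, there is a convex, Lipschitz, coercive $C^1$ function with no gradient flow from the origin. Its Brezis–Ekeland–Nayroles functionals have infimum zero and no minimizer.

## 1. Introduction

Let $X$ be a real Banach space. A *convex functional* is a proper, lower semicontinuous, convex map $\phi:X\to(-\infty,\infty]$. Fix $\psi\in C^1([0,\infty))$ such that $\psi(0)=0$ and $\psi'$ is an increasing homeomorphism of $[0,\infty)$, for example $\psi(t)=t^r/r$ with $r>1$. All results hold for every such $\psi$.

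For an absolutely continuous curve $u:[0,T]\to X$ with $\phi(u(0))<\infty$, put
$$\mathcal D_T(u)=\phi(u(T))-\phi(u(0))+\int_0^T\big[\psi(|u'|)+\psi^*(|\partial\phi|(u))\big]\,dt\ \ge 0 .$$
Here $|u'|$ is the metric derivative and $|\partial\phi|$ is the slope. The curve is a *gradient flow*, or curve of maximal slope, if $\mathcal D_T(u)=0$. In that case $\mathcal D_t(u)=0$ for all $t\le T$ [1]. We write *flow* for short.

### Previous results

In Hilbert spaces, flows of convex functionals exist and are unique, with no compactness assumption. This is the Kōmura–Brezis theorem [3].

**Existence.** Outside Hilbert-like geometries [1, Ch. 4], the general existence theorems assume compactness, typically of the sublevels of $\phi$ [1, 4, 15]. Aubin-Frankowski, Sodini and Stefanelli [2] characterize flows in metric spaces as the zeros of two Brezis–Ekeland–Nayroles functionals, $\mathcal G$ and $\mathcal H$. They prove that these have minimizers when the sublevels are compact. Direct proofs of null-minimization for related functionals are due to Ghoussoub and Tzou [7] and to Pinzi, Riva and Savaré [14]. To my knowledge, it was not known whether convexity can replace compactness in uniformly convex spaces.

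**Uniqueness.** Uniqueness fails trivially if the norm is not strictly convex. For strictly convex norms, Ohta and Sturm [13] showed that flows need not be contractive. Ohta [12] showed that contractivity characterizes inner products. Uniqueness itself remained open, even in finite dimensions; see [12, §1], which refers to [1, p. 4]. As a possible substitute for contractivity, Ohta [12, Remark 3.3] proposed
$$\|u_1(t)-u_2(t)\|\le C\,\|u_1(0)-u_2(0)\|,\tag{1.1}$$
with $C$ depending on the norm.

### New results

"Hilbert" always means that the given norm comes from an inner product.

**Theorem 1.**

(a) *Every convex functional on $X$ has at most one flow from each point of its domain if and only if $X$ is a Hilbert space or a strictly convex two-dimensional space.*

(b) *Let $\dim X\ge3$ and let $X$ not be Hilbert. Suppose that the norm is $C^\infty$ away from $0$, or that $X=L^p(\mu)$ with $1<p<\infty$. Then some Lipschitz convex function on $X$ has two different flows from the same point.*

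**Theorem 2.** *Let $1<p<\infty$, and let $X$ be one of the following:*

- *an infinite-dimensional space $L^p(\mu)$ with $p\neq2$;*
- *$\ell^p(F)$, where $F$ is a three-dimensional, smooth, strictly convex, non-Euclidean normed space. Here $p=2$ is allowed.*

*There is a convex, Lipschitz, continuously Fréchet differentiable $\phi:X\to\mathbb R$, with $\phi(x)\to\infty$ as $\|x\|\to\infty$, that has no flow from $0$ on any interval $[0,T]$, $T>0$. For all small $T$, the infimum of $\mathcal D_T$ over curves starting at $0$ is nevertheless zero.*

Taking $X=\ell^2(F)$ with $F$ nearly Euclidean shows that an arbitrarily small, uniformly convex and uniformly smooth change of a Hilbert norm can destroy existence.

**Corollary 3.**

(a) *For $\phi$ as in Theorem 2 and small $T$, the functionals $\mathcal G$ and $\mathcal H$ of [2] have infimum zero and no minimizer.*

(b) *In every non-Hilbert space of dimension at least three, (1.1) fails for every $C$, even among Lipschitz convex functions.*

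(c) *For $1<p<\infty$, $p\ne2$, some Lipschitz, geodesically convex functional on the Wasserstein space $(\mathcal P_p(\mathbb R),W_p)$ has two flows from the same point.*

(d) *Every Banach space containing an isometric copy of $\ell^p$, $1<p<\infty$, $p\neq2$, carries a Lipschitz convex function with no flow from $0$. This includes the Sobolev spaces $W^{1,p}$.*

We use the following classical result twice.

**Kakutani's theorem** [9]. *A three-dimensional normed space is Euclidean if each of its two-dimensional subspaces is the range of a linear projection of norm one.*

## 2. Preliminaries

For convex functionals, $|\partial\phi|(x)=\min\{\|\xi\|:\xi\in\partial\phi(x)\}$ [1, §1.4]. If $u$ and $\phi\circ u$ are differentiable at $t$, then $(\phi\circ u)'=\langle\xi,u'\rangle$ for every $\xi\in\partial\phi(u(t))$.

The equality case of Young's inequality therefore gives the following criterion in reflexive spaces. An absolutely continuous curve $u$ is a flow if and only if $\phi\circ u$ is absolutely continuous and, for a.e. $t$, there is $\xi$ with
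$$\xi\in-\partial\phi(u(t)),\qquad \langle\xi,u'\rangle=\|\xi\|\,\|u'\|,\qquad \|\xi\|=\psi'(\|u'\|).\tag{2.1}$$
Such a $\xi$ has norm $|\partial\phi|(u(t))$.

In a reflexive, strictly convex space, each $\xi\ne0$ attains its norm at a unique unit vector, which we denote by $v(\xi)$. In finite dimensions $v$ is continuous. We write $S$ and $S^*$ for the unit spheres of the space and its dual.

**Lemma 4.** *Let $E\subset X$ be a closed reflexive subspace and $\phi$ a convex functional on $E$. There is a convex functional on $X$ whose flows starting in $E$ are exactly the flows of $\phi$. It can be taken Lipschitz if $\phi$ is Lipschitz.*

*Proof.* In general, extend $\phi$ by $+\infty$. If $\phi$ is $\Lambda$-Lipschitz with $\Lambda>0$, use the extension
$$\tilde\phi(x)=\min_{e\in E}\{\phi(e)+2\Lambda\|x-e\|\}.$$
Norm-preserving extensions of subgradients of $\phi$ are subgradients of $\tilde\phi$, so the slopes agree on $E$. Outside $E$, the slope of $\tilde\phi$ is $2\Lambda$.

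Suppose an arc of a flow, of length $l>0$, starts in $E$ and otherwise lies outside $E$. By Young's inequality it loses energy at least $2\Lambda l$. By the subgradient inequality at its initial point, it loses at most $\Lambda l$. Hence flows cannot leave $E$. ∎

### The easy parts of Theorem 1(a)

If $X$ is not strictly convex, some $\xi\in S^*$ attains its norm at two different unit vectors. Then $\phi=-\xi$ has two rectilinear flows from $0$.

Now let $X$ be a Hilbert space or a strictly convex plane. We claim that there is a norm $N$, of class $C^1$ away from $0$, such that for $w\neq 0$ and $\xi\ne0$,
$$\langle\xi,w\rangle\ge0\ \Longrightarrow\ DN(w)\,v(\xi)\ge0.\tag{2.2}$$
In a Hilbert space take $N=\|\cdot\|$.

In a plane take the antinorm $N(w)=\max_{\|x\|\le1}\det(w,x)$ (see [10]). The maximizer $n$ is unique, and $DN(w)=\det(\cdot,n)$. Write $v(\xi)=\alpha w+\beta n$. Then $DN(w)v(\xi)=\alpha N(w)$, and applying $\det(w,\cdot)$ gives $|\beta|\le1$. Consequently
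$$\alpha\langle\xi,w\rangle=\|\xi\|-\beta\langle\xi,n\rangle\ge0.$$
If $\langle\xi,w\rangle=0$, then $v(\xi)=\pm n$ and $\alpha=0$. This proves (2.2).

Let $u_1,u_2$ be flows from $u^0$. The function $e_j(t)=\phi(u^0)-\phi(u_j(t))$ has positive derivative a.e. until $u_j$ reaches a minimizer, after which $u_j$ is constant. Up to that time it has an absolutely continuous inverse $t_j(e)$. By (2.1), the curves $x_j=u_j\circ t_j$ satisfy $x_j'=v(\xi_j)/\|\xi_j\|$ with $\xi_j\in-\partial\phi(x_j)$.

Put $w=x_2-x_1$. Since $\phi(x_1)=\phi(x_2)$, convexity gives $\langle\xi_1,w\rangle\ge0\ge\langle\xi_2,w\rangle$. By (2.2) and the oddness of $v$, the function $N(w)$ is nonincreasing. So $x_1=x_2$ on their common interval. Finally, $t_j'(e)$ is determined by $|\partial\phi|(x_j(e))$. Thus $t_1=t_2$ and $u_1=u_2$.

## 3. Two polygonal flows

Let $E$ be a three-dimensional, strictly convex space. We will construct two polygons with parallel sides that are flows of the same supremum of affine functions. Their separation obeys a linear recursion.

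A *step* is a triple $(\xi,\xi',L)$ with $\xi,\xi'\in S^*$, $L>1$ and $L\langle\xi,v'\rangle\ge1$, where $v=v(\xi)$ and $v'=v(\xi')$. It represents a change of negative gradient from $L\xi$ to $\xi'$. We call $L$ its *cost*. The step is *strict* if $L\langle\xi,v'\rangle>1$, and *critical* otherwise. Its *map* $M:\ker\xi\to\ker\xi'$ is
$$My=y+\beta\,(v-Lv'),\qquad \beta=\frac{\langle\xi',y\rangle}{L-\langle\xi',v\rangle}.\tag{3.1}$$
Direct substitution gives
$$\langle L\xi-\xi',\,y+\beta v\rangle=0.\tag{3.2}$$

The map $M$ is the projection along $v-Lv'$, and it fixes $\ker\xi\cap\ker\xi'$. For a strict step it is invertible. For a critical step it has rank one, with kernel spanned by $v-Lv'$. A *trivial* step $(\xi,\xi,L)$ is strict and has $M=I$, $\beta=0$.

**Lemma 5.** *Let $(\xi_i,\xi_{i+1},L_i)$, $i<0$, be steps with maps $M_i$. Let $y_i\in\ker\xi_i$ satisfy $y_{i+1}=M_iy_i$, with coefficients $\beta_i$ in (3.1). Put $\beta_0=0$, $m_0=1$ and*
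$$v_i=v(\xi_i),\qquad m_i=L_i\cdots L_{-1},\qquad \eta_i=m_i\xi_i,\qquad b_i=\beta_i-L_{i-1}\beta_{i-1}.$$
*Assume that $y_0\ne0$ and that $y_i\to0$, $\beta_i\to0$ as $i\to-\infty$. Assume also that there are numbers $a_i>0$ with $a_i\ge2|b_i|$, $\sum a_im_i<\infty$ and, for both signs,*
$$\sum_{i<k\le j}(a_k\pm b_k)\langle\eta_i-\eta_k,v_k\rangle\ge0\qquad(i<j\le0).\tag{3.3}$$
*Then some convex functional on $E$ has two different flows from $0$. It is Lipschitz if $\sup m_i<\infty$.*

*Proof.* Put $w_i=y_i+\beta_iv_i$. Then $w_i-w_{i-1}=b_iv_i$ and $w_i\to0$, so $w_i=\sum_{k\le i}b_kv_k$. Define
$$x_i^\pm=\sum_{k\le i}(a_k\pm b_k)v_k,\qquad f_i^\pm=\sum_{k\le i}(a_k\pm b_k)m_k,\qquad c_i^\pm=f_i^\pm-\langle\eta_i,x_i^\pm\rangle .$$
We have $c_{i+1}^\pm-c_i^\pm=\langle\eta_i-\eta_{i+1},x_i^\pm\rangle$. Since $x_i^+-x_i^-=2w_i$, identity (3.2) shows that this difference does not depend on the sign. Also $0\le c_i^\pm\le2f_i^\pm\to0$, because $m_k\ge m_i$ for $k\le i$. Hence $c_i^+=c_i^-=:c_i$. Set
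$$\ell_i(x)=c_i+\langle\eta_i,x\rangle,\qquad \phi=-\inf_i\ell_i .$$
This is a convex functional with $\phi(0)=0$, and it is Lipschitz if the $m_i$ are bounded.

We claim that $\ell_i(x_j^\pm)\ge f_j^\pm$ for all $i,j$. For $j>i$, the difference is the sum in (3.3). For $j\le i$, it equals
$$\sum_{j<k\le i}(a_k\pm b_k)(m_k-\langle\eta_i,v_k\rangle)\ge0.$$
Equality holds for $j=i$ and $j=i-1$. Therefore, on the segment $[x_{i-1}^\pm,x_i^\pm]$, we have $\phi=-\ell_i$ and $\eta_i\in-\partial\phi$.

This segment has direction $v(\eta_i)$. Traverse it with speed $(\psi')^{-1}(m_i)\ge(\psi')^{-1}(1)$. The total time is finite, and by (2.1) we obtain two flows $u^\pm$ from $0$.

Their endpoints differ by $2y_0\neq0$ and have the same energy, since $\langle\eta_0,y_0\rangle=0$. The energy decreases strictly along both flows. Hence neither flow is an initial part of the other. ∎

## 4. Uniqueness forces an inner product

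We now finish the proof of Theorem 1(a). By Lemma 4 and the parallelogram law, it suffices to prove the following.

**Proposition 6.** *Let $E$ be three-dimensional and strictly convex. If flows of all convex functionals on $E$ are unique, then $E$ is Euclidean.*

*Proof.* Choose $\varepsilon\in(0,1)$ such that unit vectors with $\|x+y\|>2-\varepsilon$ satisfy $\|x-y\|<1/4$. Fix $\bar v\in S$ and let
$$U=\{\xi\in S^*:\langle\xi,\bar v\rangle>1-\varepsilon\}.$$
This cap generates a convex cone. It contains every $\xi\in S^*$ with $\|v(\xi)-\bar v\|<\varepsilon$. Moreover $\|v(\xi)-\bar v\|<1/4$ on $U$, so
$$\langle\xi,v(\xi')\rangle>1/2\qquad(\xi,\xi'\in U).\tag{4.1}$$
We also use the elementary estimate
$$0\le1-\langle\xi,v'\rangle\le\langle\xi-\xi',v-v'\rangle\le\|\xi-\xi'\|\,\|v-v'\|.\tag{4.2}$$

A *path* is a finite concatenation of strict steps in $U$. Its map and cost are the products of those of its steps.

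**Part 1. A closed path of cost $L$ has no real eigenvalue $\lambda$ with $|\lambda|>L$.**

Suppose otherwise. Repeat the path a large even number of times and append a trivial step of cost $2$. We get a closed path of $n$ steps, ending in this trivial step, with an eigenvalue $\lambda$ larger than its cost $L$.

Repeat it periodically for $i<0$, and let $y_0$ be an eigenvector. Then
$$y_{i-n}=y_i/\lambda,\qquad \beta_{i-n}=\beta_i/\lambda,\qquad m_{i-n}=Lm_i\qquad(i<0).$$
Write $i=-qn+r$ with $0\le r<n$, and call $q$ the *block* of $i$. Put $a_i=K\lambda^{-q}\rho^r$. Then $\sum a_im_i<\infty$. For any $\rho\in(0,1)$ we can take $K$ so large that $a_i\ge2|b_i|$, and then $a_i\pm b_i\in[a_i/2,3a_i/2]$.

It remains to check (3.3). If $k$ lies in a later block than $i$, then $m_i\ge2m_k$, and the $k$-th term is positive by (4.1). Among the terms in the block of $i$, if there are any, the first has $k=i+1$ and is positive by strictness. For small $\rho$ it dominates the others, uniformly in $q$ by periodicity. Lemma 5 now contradicts uniqueness.

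**Part 2. For $\xi,\xi''\in U$ and $0\ne y\in\ker\xi$, the images of $y$ under paths from $\xi$ to $\xi''$ span $\ker\xi''$.**

The set $v(U)$ contains an open subset of $S$. So the set of $\xi'\in U$ with $v'\notin\operatorname{span}(v,y)$ is nonempty and open. Choose $\xi'$ in it with $\langle\xi',y\rangle\neq0$.

Since $y,v,v'$ is a basis, (3.1) gives linearly independent images of $y$ for two different large values of $L$. Follow these steps by any strict step from $\xi'$ to $\xi''$, whose map is invertible.

**Part 3. There are norms $N_\xi$ on $\ker\xi$, $\xi\in U$, such that every step in $U$ satisfies**
$$N_{\xi'}(My)\le L\,N_\xi(y).\tag{4.3}$$

We adapt the extremal norm construction of Rota and Strang [16]. Choose $\xi_a,\xi_b\in U$ with $v(\xi_a)\ne v(\xi_b)$. The critical step from $\xi_a$ to $\xi_b$ has cost less than $2$. Its map has the form $M_0y=\mu(y)z_0$, with $\mu\neq0$ and $z_0\neq0$.

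For every path from $\xi_b$ to $\xi_a$, with map $M$ and cost $L$, we have
$$|\mu(Mz_0)|\le2L.$$
Otherwise $\mu(Mz_0)$ would be a simple real eigenvalue of $M_0M$ of modulus greater than $2L$. Such an eigenvalue persists when the critical step is made strict by increasing its cost slightly. This contradicts Part 1.

Define
$$N_\xi(y)=\sup|\mu(My)|/L,$$
the supremum being over paths from $\xi$ to $\xi_a$. These are seminorms, possibly infinite. They satisfy (4.3) for strict steps, and $N_{\xi_b}(z_0)\le2$. By Part 2, each $N_\xi$ is finite on a spanning set, hence finite. By Part 2 again, it is positive on nonzero vectors. Inequality (4.3) extends to critical steps by continuity.

**Part 4. The norms $N_\xi$ are restrictions of one locally Lipschitz function.**

Let $z\in\ker\xi\cap\ker\xi'$. The normalized segment from $\xi$ to $\xi'$ is a rectifiable arc in $U\cap z^\perp$, and all steps along it fix $z$. By (4.2) and the uniform continuity of $v$, fine subdivisions of this arc give paths of cost arbitrarily close to $1$. Hence $N_{\xi'}(z)\le N_\xi(z)$, and by symmetry equality holds.

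So the $N_\xi$ define a single function $N$ on $W=\bigcup_{\xi\in U}\ker\xi\setminus\{0\}$.

Given $z\in W$, choose independent $\xi_1,\xi_2\in U\cap z^\perp$. Choose a basis $e_1,e_2,e_3$ of $E$ in $\ker\xi_1\cup\ker\xi_2$, with no $e_j$ parallel to $z$. For $z'$ near $z$, each plane $\operatorname{span}(z',e_j)$ is the kernel of an element of $U$. Thus $N$ is defined near $z$ and is convex in each coordinate separately.

Finite separately convex functions are locally Lipschitz [5, Thm. 2.31]. By Rademacher's theorem, $N$ is differentiable a.e. in the open set $W$.

**Part 5. If $\nu=DN(z)$ exists, then $\langle\nu,v(\xi)\rangle$ is constant on the arc $U\cap z^\perp$.**

Take $\xi,\xi'$ on this arc with $v\ne v'$. Consider the critical step between them, and put $d=v-Lv'$. Its map sends $z+td$ to $z$, so
$$N(z)\le L\,N(z+td)\qquad(t\in\mathbb R).$$
By (4.1) and (4.2),
$$\|d-(v-v')\|=L-1\le2\|\xi-\xi'\|\,\|v-v'\|.$$
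Let $e$ be any limit of $(v-v')/\|v-v'\|$ along pairs with $\|\xi-\xi'\|\to0$. Then $N(z)\le N(z+te)$ for all small $|t|$, so $\langle\nu,e\rangle=0$. By compactness,
$$|\langle\nu,v-v'\rangle|\le o(1)\,\|v-v'\|\quad\text{uniformly as }\|\xi-\xi'\|\to0 .$$

Let $\pi:E\to E/\mathbb Rz$ be the quotient map. Since $\langle\nu,z\rangle=N(z)>0$, we have $\|x\|\le C(|\langle\nu,x\rangle|+\|\pi x\|)$. Therefore
$$|\langle\nu,v-v'\rangle|\le o(1)\,\|\pi v-\pi v'\|.$$
The point $\pi v(\xi)$ is the point of the unit circle of $E/\mathbb Rz$ with outer normal $\xi$. It moves monotonically along this convex curve, so it has finite variation. Summing the last estimate over fine partitions proves the claim.

**Part 6. Conclusion.**

Cover $S$ by finitely many open balls of radius $\varepsilon$ centred on $S$, and apply Parts 1–5 to each centre. For a.e. $z$, the shadow boundary
$$\Gamma_z=\{v(\xi):\xi\in S^*\cap z^\perp\}$$
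is then locally contained in affine planes transversal to $z$.

The set $\Gamma_z$ is connected, has more than one point, and contains no three collinear points. So the local plane is unique and locally constant, and $\Gamma_z$ lies in a single plane. As $\Gamma_z=-\Gamma_z$, this plane is $\ker\nu$ for some $\nu\notin z^\perp$.

For $0\ne\xi\in z^\perp$ and $t\in\mathbb R$ we obtain
$$\|\xi+t\nu\|\ge\langle\xi+t\nu,v(\xi)\rangle=\|\xi\|.$$
Thus $z^\perp\subset E^*$ is the range of a projection of norm one. By compactness this extends from a.e. $z$ to all $z\ne0$. Kakutani's theorem shows that $E^*$, and hence $E$, is Euclidean. ∎

## 5. Lipschitz counterexamples

In Section 4 the slopes $m_i$ are unbounded. We now use loops of size $\theta$ that amplify the separation by $e^{c\theta}$ at cost only $e^{O(\theta^2)}$.

**Proposition 7.** *Let $\dim E=3$. Suppose that $S$ has a connected, relatively open $C^\infty$ piece of positive Gauss curvature that does not lie in a quadric. Then some Lipschitz convex function on $E$ has two flows from $0$.*

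This implies Theorem 1(b), by Lemma 4. To see this, note that on a bounded piece of a positively curved quadric, the curvature stays between two positive constants.

- For $\ell_p^3$ with $p\ne2$, this fails on the part of $S$ in the open positive octant.
- For a $C^\infty$ norm, take a non-Euclidean three-dimensional subspace and a component of the positively curved part of its sphere. If this component lay in a quadric, it would be closed. It would then be the whole sphere, which would be an ellipsoid.

*Proof of Proposition 7.* By Section 2 we may assume that $E$ is strictly convex. Write $h$ for the dual norm, so that $v=Dh$. The polar of the given piece is a smooth, positively curved piece of $S^*$. It does not lie in a quadric, because polarity is an involution that preserves nondegenerate quadrics.

We use the Maschke–Pick–Berwald theorem [11, Ch. II, Thm. 4.5]: *a connected, smooth, positively curved surface with vanishing affine cubic form lies in a quadric.* The cubic form vanishes at a point exactly when the surface, written as a graph over its tangent plane, has a cubic Taylor term divisible by its quadratic term.

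At a point $\xi_*$ of our piece, put $P=v(\xi_*)^\perp$. For $\zeta\in P$ let
$$\mathcal Q(\zeta)=D^2h(\xi_*)[\zeta,\zeta],\qquad \mathcal C(\zeta)=D^3h(\xi_*)[\zeta,\zeta,\zeta].$$
By homogeneity, the equation $h((1-t)\xi_*+\zeta)=1$ gives $t=\mathcal Q/2+\mathcal C/6+O(|\zeta|^4)$. So we can fix $\xi_*$ such that $\mathcal Q$ is positive definite and does not divide $\mathcal C$.

Taylor's formula also gives, for $\zeta,\zeta'\in\xi_*+P$ near $\xi_*$,
$$-\log\langle\zeta/h(\zeta),v(\zeta')\rangle\asymp|\zeta-\zeta'|^2.\tag{5.1}$$

**A closed curve.** Choose coordinates on $P$ with $\mathcal Q=|\cdot|^2$. The trigonometric polynomial $\mathcal C(\cos s,\sin s)$ has only first and third harmonics. The third is nonzero, because $\mathcal Q$ does not divide $\mathcal C$. Define
$$\gamma(0)=0,\qquad \gamma'(s)=(2+\cos(3s-s_*))(\cos s,\sin s).$$
Then $\gamma$ is $2\pi$-periodic, and for a suitable $s_*$,
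$$I:=\int_0^{2\pi}\frac{\mathcal C(\gamma')}{\mathcal Q(\gamma')}\,ds>0 .$$

**One loop.** For small $\theta>0$, put
$$n=\lceil\theta^{-2}\rceil,\qquad \delta=2\pi/n,\qquad \zeta_j=\xi_*+\theta\gamma(j\delta),\qquad e_j=\frac{\zeta_{j+1}-\zeta_j}{\theta\delta}.$$
Join the successive points $\zeta_j/h(\zeta_j)$, $0\le j\le n$, by critical steps with maps $M_j$. By (5.1), their costs satisfy $L-1\asymp\theta^2\delta^2\asymp\theta^6$.

Let $H(s)=D^2h(\xi_*+\theta\gamma(s))$. The kernel of $M_j$ is spanned by
$$d_j=\frac{v(\zeta_{j+1})-\langle\zeta_j/h(\zeta_j),v(\zeta_{j+1})\rangle\,v(\zeta_j)}{\theta\delta}=(H\gamma')(j\delta)+O(\delta).$$
All implied constants are independent of $\theta$ and $j$.

Identify $E$ and $E^*$ with $\mathbb R^3$ by dual bases. For $e\in E^*$,
$$M_j(\zeta_j\times e)=\frac{\langle e,d_j\rangle}{\langle e_j,d_j\rangle}\;\zeta_{j+1}\times e_j .$$
Indeed, both sides are linear in $e$ and vanish on $d_j^\perp$. They agree at $e=e_j$, because $\zeta_j\times e_j=\zeta_{j+1}\times e_j$ is fixed by $M_j$.

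Thus $M_j$ sends $\zeta_j\times e_{j-1}$ to $\rho_j\,\zeta_{j+1}\times e_j$, where
$$\rho_j=1-\delta\,\frac{H[\gamma',\gamma'']}{H[\gamma',\gamma']}(j\delta)+O(\delta^2).$$
The partial products of the $\rho_j$ are bounded above and below. The derivative of $\log H[\gamma',\gamma']$ integrates to zero over a period, so
$$\begin{aligned}\sum_{j=0}^{n-1}\log\rho_j&=-\int_0^{2\pi}\frac{H[\gamma',\gamma'']}{H[\gamma',\gamma']}\,ds+O(\delta)\\&=\frac\theta2\int_0^{2\pi}\frac{D^3h(\xi_*+\theta\gamma)[\gamma',\gamma',\gamma']}{H[\gamma',\gamma']}\,ds+O(\delta)=\frac{\theta I}2+O(\theta^2).\end{aligned}\tag{5.2}$$
If the incoming vector $e_{-1}$ is replaced by any vector $\gamma'(0)+O(\delta)$, then $\rho_0=1+O(\delta)$, and (5.2) still holds.

**Infinitely many loops.** Concatenate the loops with $\theta_k=k^{-2/3}$, $k\ge k_0$, in order of decreasing $k$, where $k_0$ is large. Immediately before and after each critical step of loop $k$, insert a trivial step of cost $\exp(K\theta_k^2\delta_k)$. Number all steps by $i<0$. Loop $k$ has total cost $\exp O(\theta_k^2)$, so $\sup m_i<\infty$.

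The last vector $e_j$ of loop $k+1$ is $\gamma'(0)+O(\delta_k)$, so (5.2) applies to each loop. We obtain vectors $y_{i+1}=M_iy_i$, each a multiple of the corresponding $\zeta_j\times e_{j-1}$, with $y_0\ne0$ and
$$\|y_i\|\le Ce^{-ck^{1/3}}\quad\text{in loop }k.$$
For critical steps, $|\beta_i|\le\|y_i\|/(L_i-1)\le C\theta_k^{-6}e^{-ck^{1/3}}$. For trivial steps, $\beta_i=0$. Loop $k$ has $O(\theta_k^{-2})$ steps, so $\sum|\beta_i|<\infty$. Hence $a_i=2|b_i|+2^i$ is summable.

Finally we show that every term of (3.3) is nonnegative, that is,
$$m_i\langle\xi_i,v_l\rangle\ge m_l\qquad(i<l).$$
For $l=i+1$ this is the definition of a step. For $l\ge i+2$, let $r_k$ be the number of critical steps of loop $k$ between $i$ and $l$. Each has at least one of its two trivial companions in the same range. Therefore
$$\log(m_i/m_l)\ge K\sum_kr_k\theta_k^2\delta_k .$$

Let $\zeta,\zeta'\in\xi_*+P$ be the points corresponding to $\xi_i,\xi_l$. Complete loops contribute nothing to $\zeta-\zeta'$. There are at most two incomplete loops, and each contributes $O(\theta_kr_k\delta_k)$, where $r_k\delta_k\le2\pi$. Hence
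$$|\zeta-\zeta'|^2\le C\sum_kr_k\theta_k^2\delta_k,$$
with $C$ independent of $K$. By (5.1), the required inequality holds for large $K$. Lemma 5 completes the proof. ∎

## 6. Non-existence

Let $F$ be as in Theorem 2; in the case of $L^p(\mu)$ take $F=\ell_p^3$. The space $Y=\ell^p(F)$ is uniformly convex and uniformly smooth [6]. Write $P_C$ for the nearest-point map onto a closed convex set $C$.

We first construct a sequence of nearest-point maps with no backward orbit. We then build a convex function whose flows would have to perform these maps.

Stiles [17] showed that good behaviour of products of nearest-point maps characterizes Hilbert spaces. The escape of mass to infinitely many coordinates is inspired by the counterexamples to Peano's theorem of Yorke [18] and Godunov [8].

### 6.1. Nearest-point maps

**Lemma 8.** *For each unit vector $z\in F$ there are subspaces $F_1,\dots,F_n$ of $F$, with $F_n=\mathbb Rz$, such that $P_{F_n}\cdots P_{F_1}z=\lambda z$ for some $\lambda\ge8$.*

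*Proof.* Nearest-point maps onto subspaces commute with real scalars. If $x,x'\in S$ and $\|x-x'\|\le1/2$, then $\|P_{\mathbb Rx'}x\|\ge1/2$. Any two unit vectors are joined by a chain of such pairs of bounded length. So there is $c>0$ such that any $x$ can be sent, by a product of these maps, into any prescribed line with norm at least $c\|x\|$.

Let $\mathcal O$ be the orbit of $z$ under all finite products of nearest-point maps onto subspaces. It spans $F$. If it is unbounded, we can return to $\mathbb Rz$ with a factor of modulus at least $8$. Repeating the list makes the factor positive.

Suppose that $\mathcal O$ is bounded. Its closed absolutely convex hull is then the unit ball of a norm $|\cdot|$. For $\xi\in S^*$, the map
$$P_{\ker\xi}\,x=x-\langle\xi,x\rangle v(\xi)$$
is linear and preserves $\mathcal O$, so it has $|\cdot|$-norm one. By Kakutani's theorem, $|\cdot|$ is Euclidean and these projections are orthogonal.

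Thus every point $v(\xi)\in S$ is orthogonal to the tangent plane $\ker\xi$ of the $C^1$ surface $S$. Hence $|\cdot|$ is constant on $S$ and $F$ is Euclidean, a contradiction. ∎

**Lemma 9.** *There are $A>0$, $\sigma\in(0,1)$ and nonempty closed convex sets $C_k\subset\bar B(0,A\sigma^k)\subset Y$, $k\ge0$, such that no sequence satisfies $y_k=P_{C_k}y_{k+1}$ for all large $k$.*

*Proof.* For $j\ge1$, let *block $j$* consist of the nearest-point maps onto the following sets, applied in this order:
$$\bar B(0,2^{-j}),\qquad \ell^p(F_1),\ \dots,\ \ell^p(F_n),\qquad \{y:\ y^1=\dots=y^{j-1}=0,\ y^j=4^{-j}z\}.$$
The first map is the radial retraction. The next $n$ act coordinatewise, and each at most doubles the norm. The last overwrites the first $j$ coordinates.

Whatever the input, all points produced in block $j$ have norm at most $2^{n+1-j}$. So intersecting its sets with $\bar B(0,2^{n+1-j})$ does not change its action. We apply the blocks in order of decreasing $j$, and number the intersected sets $C_0,C_1,\dots$ in reverse order of application. They satisfy the required bound.

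Suppose a backward orbit exists. For large $j$, the output of block $j$ has the form $(\alpha_j^iz)_{i\ge1}$. Here $\alpha_j\in\ell^p$ is supported in $\{j,j+1,\dots\}$ and has $j$-th coordinate $4^{-j}$. With $t_j=\|\alpha_{j+1}\|$ and $\mathbf e_j$ the unit vectors of $\ell^p$,
$$\alpha_j=4^{-j}\mathbf e_j+\lambda\min\{1,2^{-j}/t_j\}\,\alpha_{j+1}.$$

In particular $t_j\ge8\min\{t_{j+1},2^{-j-1}\}$. If $t_j<2^{-j}$, this forces $t_{j+1}\le t_j/8<2^{-j-1}$. Inductively $t_{j+i}\le8^{-i}t_j$, which contradicts $t_{j+i}\ge4^{-j-i-1}$. Hence $t_j\ge2^{-j}$ for all large $j$, and
$$\alpha_j=4^{-j}\mathbf e_j+\lambda2^{-j}\,\frac{\alpha_{j+1}}{\|\alpha_{j+1}\|}.$$

Fix a large $J$. For $j>J$, the part of $\alpha_J$ supported in $\{j,j+1,\dots\}$ has norm
$$\|\alpha_J\|\prod_{i=J}^{j-1}\big(1+(2^{-i}/\lambda)^p\big)^{-1/p}.$$
This does not tend to $0$ as $j\to\infty$, which is impossible for an element of $\ell^p$. ∎

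### 6.2. The convex function

Let $Z=\mathbb R\oplus_pY$, with points $(s,y)$. The coordinate $s$ will serve as a clock. Put
$$P_k=P_{C_k},\qquad d_k=\operatorname{dist}(\cdot,C_k),\qquad \omega(r)=\int_0^r\min\{1,t\}^{(p-1)/2}\,dt .$$
Outside $C_k$, the function $d_k$ is $C^1$, and its derivative is the unit functional norming $y-P_ky$. Since $\omega'(0)=0$, the function $\omega\circ d_k$ is convex, $1$-Lipschitz and $C^1$ on all of $Y$.

Choose $\kappa\in(0,1)$ with
$$\kappa^{1+3/(p-1)}>\sqrt\sigma.\tag{6.1}$$
Take a nonzero, nonnegative $\chi\in C_c^\infty((\kappa,1))$. The functions $\chi_k(\tau)=\kappa^{3k}\chi(\kappa^{-k}\tau)$ are supported in the disjoint intervals $I_k=(\kappa^{k+1},\kappa^k)$. Define
$$G(\tau,y)=\sum_{k\ge0}\chi_k(\tau)\,\omega(d_k(y)),\qquad \phi_0(s,y)=-2s+\max_{|\tau|\le3}\Big\{\tau s-\frac{\tau^2}2+G(\tau,y)\Big\}.$$
The function $\phi_0$ is convex and Lipschitz, being a maximum of uniformly Lipschitz convex functions.

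The function $G$ is $C^2$ in $\tau$, and $D_yG$ is jointly continuous. After multiplying $\chi$ by a small constant, we have $|\partial_\tau^2G|\le1/2$ for $\|y\|\le2$. For $|s|,\|y\|<2$, the maximizer $\tau=\tau(s,y)$ is then the unique solution of
$$\tau-\partial_\tau G(\tau,y)=s,$$
and it depends continuously on $(s,y)$. The left side is increasing in $\tau$ and equals $\tau$ outside $\bigcup I_k$. Consequently
$$s\in I_k\ \Longrightarrow\ \tau\in I_k\ \text{ and }\ |\tau-s|\le C\kappa^{2k}.\tag{6.2}$$

The map $(s,y)\mapsto(\tau-2,D_yG(\tau,y))$ is a continuous selection of $\partial\phi_0$. So $\phi_0$ is $C^1$ in this region, with this derivative.

### 6.3. There is no flow from the origin

Suppose $\phi_0$ has a flow from $0$. By (2.1), it is $C^1$ for short times, and $s'$ lies between two positive constants. We may therefore write it as a graph $y(s)$, $0\le s\le\bar s$, with $y(0)=0$.

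In $Z$, a functional $(a,\eta)$ with $a>0$ is normed by the direction $(1,(\|\eta\|/a)^{1/(p-1)}v(\eta))$. So on $I_k$,
$$\frac{dy}{ds}=g_k\,\min\{1,d_k(y)\}^{1/2}\,\frac{P_ky-y}{d_k(y)},\qquad g_k=\Big(\frac{\chi_k(\tau)}{2-\tau}\Big)^{1/(p-1)},\tag{6.3}$$
where the right side is $0$ if $y\in C_k$. In particular,
$$\frac d{ds}d_k(y)=-\Big\|\frac{dy}{ds}\Big\|.$$

For large $k$, put $y_k=y(\kappa^k)$. For $s\in\bar I_k$, integration gives
$$\|y_{k+1}-y(s)\|+\|y(s)-P_ky(s)\|\le d_k(y_{k+1}).$$
Uniqueness of nearest points yields $P_ky(s)=P_ky_{k+1}$. By strict convexity, $y(s)$ lies on the segment $[y_{k+1},P_ky_{k+1}]$. Hence
$$\|y_k\|\le\max\{\|y_{k+1}\|,A\sigma^k\}.$$
Since $y_k\to0$, iteration gives $\|y_k\|\le A\sigma^k$. Therefore $d_k(y_{k+1})\le2A\sigma^k$.

As long as $0<d_k(y)\le1$, equation (6.3) gives $\frac d{ds}\sqrt{d_k(y)}=-g_k/2$. By (6.2), $\kappa^{-k}\tau=\kappa^{-k}s+O(\kappa^k)$ on $I_k$. So for large $k$,
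$$\int_{I_k}g_k\,ds\ge c\,\kappa^{k(1+3/(p-1))}>2\sqrt{2A\sigma^k},$$
where the last inequality uses (6.1). Thus $y$ reaches $C_k$ during $I_k$. This means that $y_k=P_ky_{k+1}$ for all large $k$, contrary to Lemma 9.

### 6.4. Completion of the proof of Theorem 2

The space $Z$ is isometric to the range of a norm-one projection $\Pi$ on $X$. For $X=\ell^p(F)$, project the first coordinate onto a line. For $X=L^p(\mu)$ we have $Z=\ell^p$, which is spanned by a sequence of disjointly supported functions.

Put $\phi_1=\phi_0\circ\Pi$. It is $C^1$ for $\|x\|<2$. Its derivative has the same norm as that of $\phi_0$ and is normed by a vector of $Z$. Since $X$ is strictly convex, flows of $\phi_1$ starting in $Z$ near $0$ are, for short times, exactly the flows of $\phi_0$.

To obtain global smoothness and coercivity, choose a smooth convex $\varrho$ with $\varrho(t)=|t|$ for $|t|\ge1$. Set
$$\phi_2(x)=K(\|x\|-\tfrac12),\qquad \phi=\tfrac12\big(\phi_1+\phi_2+\varrho(\phi_1-\phi_2)\big).$$
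This is a convex, coordinatewise nondecreasing, Lipschitz function of $(\phi_1,\phi_2)$. So $\phi$ is convex and Lipschitz. For large $K$ it equals $\phi_1$ near $0$ and $\phi_2$ for $\|x\|\ge1$. Hence $\phi$ is $C^1$ and coercive, and it has no flow from $0$.

It remains to compute the infimum. Start from $(\kappa^N,0)$ with $N$ large. On each $I_k$ with $k<N$, look for a solution of (6.3) on the segment $[y_{k+1},P_ky_{k+1}]$. The map $P_k$ is constant on this segment, so (6.3) becomes a scalar equation, which Peano's theorem solves.

After reparametrization we obtain a flow of $\phi$, defined until it leaves a fixed neighbourhood of $0$. Speeds are bounded, so it exists on an interval $[0,T_0]$ independent of $N$. Precede it by the segment from $0$ to $(\kappa^N,0)$, traversed at unit speed. For $T\le T_0$, the resulting Lipschitz curve has $\mathcal D_T=O(\kappa^N)$. ∎

## 7. Proof of Corollary 3

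(a) In the convex case, the constraint term in [2] is the time integral of
$$\sup_x\{\phi(u)-\phi(x)-\alpha\|u-x\|\}.$$
It vanishes exactly when $\alpha\ge|\partial\phi|(u)$ a.e. For $\alpha=|\partial\phi|(u)$, both $\mathcal G$ and $\mathcal H$ equal $\mathcal D_T(u)$, so both infima are zero. A zero $(\alpha,u)$ of either functional would satisfy $\mathcal D_T(u)\le0$, so $u$ would be a flow.

(b) If the space is not strictly convex, use the linear example of Section 2. Otherwise, the proof of Proposition 6 shows that Part 1 fails in some three-dimensional subspace. This produces two flows $u^\pm$ as in Lemma 5.

After any time $t_0>0$, these flows use only finitely many segments. They are therefore flows of the Lipschitz function $-\min_{i\ge-N}\ell_i$ for some $N$. As $t_0\to0$, their distance at time $t_0$ tends to zero, while their distance at some fixed later time is positive. Lemma 4 transfers the examples to $X$.

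(c) Quantile functions identify $\mathcal P_p(\mathbb R)$ isometrically with the convex cone of nondecreasing functions in $L^p(0,1)$. Geodesics correspond to segments. Let $E\cong\ell_p^3$ be the space of functions constant on each third of $(0,1)$.

Rescale the example of Proposition 7 by $\phi\mapsto r\phi(\cdot/r)$ and translate it. For small $r$, both flows then stay among the elements of $E$ with strictly increasing values. Extend the function to $L^p$ by Lemma 4 and restrict it to the cone. Along the two flows, its slope in the cone lies between its slopes in $E$ and in $L^p$, which agree. So both curves remain flows.

(d) Combine Theorem 2 with Lemma 4. In $W^{1,p}$, disjointly supported functions span an isometric copy of $\ell^p$. ∎

**Remaining questions.** For strictly convex norms not covered by Proposition 7, our counterexample to uniqueness has finite initial energy but unbounded slope. We do not know whether a Lipschitz example always exists. We also do not characterize the Banach spaces in which every convex functional has a flow.
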